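\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\mcg}{\mathcal{G}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\age}{age}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Emptiness of lattice simplices is coNP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice simplex is \emph{empty} if its vertices are its only lattice points. In 1999, Seb\H{o} asked whether empty simplices have a good characterization. We show that they do not, unless $\mathrm{NP}=\mathrm{coNP}$: deciding emptiness is coNP-complete, even for $d$-simplices with coordinates of size $O(d)$ whose facets are all unimodular. More strongly, it is NP-hard to distinguish such a simplex with an interior lattice point from one which is empty and has no interior lattice point in its first $d^{1/11}$ dilates. We deduce that recognizing terminal or canonical cyclic quotient singularities is coNP-complete, and that their minimal log discrepancies are NP-hard to approximate within a fixed power of the dimension.
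\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lattice polytopes are convex hulls of finite sets of integer vectors. Each of them can be triangulated using all of its lattice points as vertices, and the cells of such a triangulation cannot be subdivided any further. These indivisible cells are the subject of this paper.

\begin{definition}
A lattice polytope is \emph{empty} if it contains no lattice points besides its vertices, and \emph{hollow} if its interior contains no lattice points. A lattice simplex is \emph{unimodular} if every lattice point of its affine hull is an integer affine combination of its vertices.
\end{definition}

Unimodular simplices are empty. The converse holds in the plane, but already in dimension 3 there are empty simplices of every normalized volume. Empty simplices were classified by White \cite{White} in dimension 3 and by Iglesias-Vali\~no and Santos \cite{IS} in dimension 4. In algebraic geometry they correspond to terminal quotient singularities, which are recognized by the Reid--Tai criterion \cite{Reid}. In algebraic combinatorics, emptiness is a strong form of \emph{saturation}, the property that every lattice point in the Newton polytope of a polynomial is the exponent of one of its terms \cite{MSB}.

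It is easy to certify that a simplex is not empty: one exhibits a lattice point. The known ways of certifying that it is empty, such as the Reid--Tai criterion, may need exponentially many steps. A property has a \emph{good characterization} if both it and its negation have certificates that can be checked in polynomial time. Seb\H{o} raised the following problem.

\begin{problem}[\cite{Sebo}]\label{prob:sebo}
Does emptiness of lattice simplices have a good characterization? In particular, can it be decided in polynomial time?
\end{problem}

Seb\H{o} gave a polynomial algorithm for integer knapsack and partition simplices, and in fixed dimension one can count lattice points in polynomial time \cite{Barvinok}. His companion question, on the lattice width of empty simplices, has been studied in \cite{HZ,CS,DKNS}. To our knowledge, Problem~\ref{prob:sebo} has remained open.

Some nearby problems are known to be hard. Finding a lattice point in a \emph{rational} simplex includes the knapsack problem, but this says nothing about simplices whose vertices are themselves lattice points. Lagarias \cite{Lagarias} and Eisenbrand and Rothvo\ss\ \cite{ER} proved hardness of simultaneous Diophantine approximation problems which resemble the Reid--Tai criterion, with a bound on the multiplier as part of the input. The closest result we know is due to Qu and Lee \cite{QL}. They show that it is strongly NP-complete to decide, for a lattice simplex and an integer $T$, whether the simplex has a nonzero box point of degree at most $T$ (see Definition~\ref{def:box}). Non-emptiness is the case $T=1$. Their hard instances come from binary codes and have half-integral box points, so for them the case $T=1$ is settled by inspecting the midpoints of the edges.

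We show that the answer to Problem~\ref{prob:sebo} is negative unless $\mathrm{NP}=\mathrm{coNP}$.

\begin{theorem}\label{thm:intro-complete}
Each of the following properties is coNP-complete to decide:
\begin{enumerate}
\item emptiness of a lattice $d$-simplex, even if it lies in $[-6d,6d]^d$ and all of its facets are unimodular (Theorem~\ref{thm:empty});
\item hollowness of a lattice $d$-simplex, under the same restrictions (Theorem~\ref{thm:empty});
\item emptiness of a simplex $\conv(v,e_1,\dots,e_d)$, given $v\in\zz^d$ (Corollary~\ref{cor:onevector});
\item terminality of an isolated Gorenstein cyclic quotient singularity (Theorem~\ref{thm:sing});
\item canonicity of an isolated cyclic quotient singularity (Theorem~\ref{thm:sing}).
\end{enumerate}
\end{theorem}

In fact we prove much more. Emptiness remains hard when the empty instances are promised to stay hollow under a large dilation.

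\begin{theorem}\label{thm:intro-gap}
Among lattice $d$-simplices $\Delta\subset[-6d,6d]^d$ with unimodular facets, it is NP-hard to distinguish between the following two cases (Theorem~\ref{thm:gap}):
\begin{enumerate}
\item $\Delta$ has an interior lattice point;
\item for each positive integer $q\le d^{1/11}$, every lattice point of $q\Delta$ is a sum of $q$ vertices of $\Delta$.
\end{enumerate}
\end{theorem}

Likewise, the minimal log discrepancy of an $n$-dimensional isolated Gorenstein cyclic quotient singularity is NP-hard to approximate within a factor of $n^{1/11}$ (Theorem~\ref{thm:sing}). This invariant always lies between $1$ and $n/2$, so the factor is optimal up to the value of the exponent.

Part of our approach resembles the method by which Mattoo and Sherman-Bennett \cite{MSB} proved saturation and emptiness for Newton polytopes of cluster variables. They lift a Newton polytope to a matching polytope whose lattice points are all matchings, and project back by adding the coordinates of edges with equal labels. A label that occurs only once then lets them recover a matching from its image, one tile at a time. We use a similar argument on paths in layered graphs, and apply it to lattice points of dilates. In \cite{MSB} the unique labels are supplied by the geometry of a triangulation. Here we use many labelings at once, and show that at least one of them has the uniqueness we need. A second construction converts the lattice points of the resulting polytope into box points of a simplex.

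Three further ingredients have precedents. Our labels are the usual polynomial fingerprints \cite[Chapter 7]{MR}. Decoding a global solution from small, locally consistent lists is familiar from \cite{Dinur,BK}. Encoding a vector by a single residue, so as to obtain a cyclic quotient, is in the spirit of \cite{Lagarias,PS}. We use no results from these papers. The only input from complexity theory is the NP-completeness of exact cover.

Section 2 recalls box points, quotient singularities and exact covers. In Section 3 we introduce the lifted path polytopes and study the lattice points of their dilates. Section 4 constructs simplices with prescribed box points of small degree. The two constructions are combined in Section 5 to prove the theorems above. In Section 6 we show that emptiness is easier when the coordinates are very small, and we list some open questions.

\section{Background}

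We write $\{x\}$ for the fractional part of a real number $x$. Congruences between real numbers are modulo $1$. Integers are encoded in binary, and simplices are given by their vertices.

\subsection{Box points of lattice simplices}

Let $\Delta=\conv(v_0,\dots,v_d)\subset\rr^d$ be a lattice simplex of dimension $d$.

\begin{definition}\label{def:box}
A \emph{box point} of $\Delta$ is a vector $\lambda\in[0,1)^{d+1}$ such that $\sum_i\lambda_iv_i\in\zz^d$ and $\sum_i\lambda_i\in\zz$. Its \emph{degree} is $\sum_i\lambda_i$. We write $h^*_q(\Delta)$ for the number of box points of degree $q$.
\end{definition}

Taking fractional parts of barycentric coordinates shows that the facet opposite $v_i$ is unimodular exactly when $0$ is the only box point with $\lambda_i=0$.

\begin{lemma}\label{lem:box}
Let $\Delta$ be as above.
\begin{enumerate}
\item There are exactly $h^*_1(\Delta)$ non-vertex lattice points in $\Delta$. If all facets of $\Delta$ are unimodular, these points lie in the interior.
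\item If $h^*_1(\Delta)=\dots=h^*_q(\Delta)=0$, then every lattice point of $q\Delta$ is a sum of $q$ vertices of $\Delta$. If moreover $q\le d$, then $q\Delta$ is hollow.
\end{enumerate}
\end{lemma}

\begin{proof}
A lattice point of $q\Delta$ can be written uniquely as $\sum_i\mu_iv_i$ with $\mu_i\ge0$ and $\sum_i\mu_i=q$. The fractional parts of the $\mu_i$ form a box point of degree at most $q$.

For $q=1$, the point is not a vertex if and only if all $\mu_i<1$, that is, if and only if $\mu$ is a box point of degree 1. When the facets are unimodular, such a $\mu$ has no zero coordinate. This proves (1). Under the hypothesis of (2), all $\mu_i$ are integers. An interior point would have all $\mu_i\ge1$, which forces $q\ge d+1$.
\end{proof}

\subsection{Cyclic quotient singularities}

Let $r,n\ge2$, and let $a_1,\dots,a_n$ be integers coprime to $r$. The \emph{isolated cyclic quotient singularity} $\frac1r(a_1,\dots,a_n)$ is the quotient of $\mathbb{C}^n$ by the group of $r$th roots of unity, acting diagonally with weights $a_1,\dots,a_n$. As an input to an algorithm, it is given by $r$ and the weights. For $0<t<r$, set
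\[
\age(t)=\sum_{i=1}^n\left\{\frac{ta_i}{r}\right\}.
\]
We need only the following standard facts, which the reader may take as definitions.

\begin{theorem}[{\cite[Section 4]{Reid}, \cite{Borisov}}]\label{thm:RT}
The singularity $\frac1r(a_1,\dots,a_n)$ is Gorenstein if and only if $r$ divides $\sum_ia_i$. Its minimal log discrepancy at the origin is $\min_{0<t<r}\age(t)$. It is terminal if and only if this minimum exceeds $1$, and canonical if and only if this minimum is at least $1$.
\end{theorem}

\subsection{Exact covers and cube sections}

We call elements of $\{0,1\}^n$ \emph{words}. For a matrix $C\in\{0,1\}^{m\times n}$, an \emph{exact cover} of $C$ is a word $u$ with $Cu=\mathbf 1$.

\begin{theorem}[\cite{Karp}]\label{thm:karp}
It is NP-complete to decide whether a given matrix $C$ has an exact cover.
\end{theorem}

We say it is \emph{NP-hard to distinguish} two cases if some polynomial-time map sends every matrix with an exact cover to an instance of the first case, and every other matrix to an instance of the second. Our reductions pass through the following class of polytopes.

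\begin{definition}
A \emph{cube section} is a set
\[
P=\{y\in[0,1]^N: Ay=b\},
\]
where $N\ge1$ and all entries of $A$ and $b$ lie in $\{-1,0,1\}$. It is given by the pair $(A,b)$, and its \emph{size} is $N$ plus the number of rows of $A$.
\end{definition}

The vertices of a cube section need not be lattice points, and it may have no points at all.

\begin{example}\label{ex:naive}
The lattice points of the cube section $P=\{y\in[0,1]^n:Cy=\mathbf 1\}$ are the exact covers of $C$. Its dilates are less well behaved. The system $y_1+y_2=y_1+y_3=y_2+y_3=1$ has no solution in $\{0,1\}^3$, yet $2P$ contains $(1,1,1)$.
\end{example}

\section{Exact covers and lifted path polytopes}

Fix $C\in\{0,1\}^{m\times n}$ and an integer $Q\ge1$. In this section we replace the polytope of Example~\ref{ex:naive} by a larger one, whose first $Q$ dilates contain lattice points only if $C$ has an exact cover.

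Choose a prime $p$ with $Q^2n^2<p\le2Q^2n^2$, which exists by Bertrand's postulate. Let $J$ be a set disjoint from $\ff_p$ which indexes the rows of $C$. For $\beta\in\ff_p$ put $c^\beta=(1,\beta,\dots,\beta^{n-1})$, and for $\beta\in J$ let $c^\beta\in\ff_p^n$ be row $\beta$ of $C$.

\begin{definition}
For $\alpha\in\ff_p$ and $\beta\in\ff_p\cup J$, the directed graph $G_{\alpha\beta}$ has a \emph{source} $(0,0,0)$ and further vertices $(i,\sigma,\tau)$ for $1\le i\le n$ and $\sigma,\tau\in\ff_p$. For each vertex $(i-1,\sigma,\tau)$ with $1\le i\le n$ and each $\varepsilon\in\{0,1\}$, there is an edge
\[
(i-1,\sigma,\tau)\longrightarrow(i,\ \sigma+\varepsilon c^\alpha_i,\ \tau+\varepsilon c^\beta_i),
\]
with \emph{first label} $(i,\sigma,\varepsilon)$ and \emph{second label} $(i,\tau,\varepsilon)$. Parallel edges are allowed. If $\beta\in J$, we delete all edges that end at a vertex $(n,\sigma,\tau)$ with $\tau\ne1$. A \emph{path} in $G_{\alpha\beta}$ means a directed path with $n$ edges starting at the source.
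\end{definition}

A path is determined by the word formed by its values of $\varepsilon$. For $\beta\in\ff_p$, every word arises from a path. For $\beta\in J$, the words that arise are those satisfying equation $\beta$ of the system $Cu=\mathbf 1$. Here we use that $p>n$.

\begin{definition}
The \emph{lifted path polytope} $\overline P(G_{\alpha\beta})$ consists of the vectors $y\in[0,1]^{E(G_{\alpha\beta})}$ such that the edges leaving the source have total value $1$, and such that at each vertex $(i,\sigma,\tau)$ with $0<i<n$ the incoming and outgoing edges have equal total value.
\end{definition}

As with the lifted matching polytopes of \cite{MSB}, the lattice points are easy to describe.

\begin{lemma}\label{lem:paths}
For each integer $q\ge1$, the lattice points of $q\overline P(G_{\alpha\beta})$ are the sums of $q$ indicator vectors of paths.
\end{lemma}

\begin{proof}
Such sums clearly lie in $q\overline P(G_{\alpha\beta})$. Conversely, a lattice point is a nonnegative integer flow of value $q$. Following edges of positive value from the source produces a path, and subtracting this path leaves a nonnegative integer flow of value $q-1$. After $q$ steps the flow has total value $0$ between any two consecutive layers, so it vanishes.
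\end{proof}

Let $L=\{1,\dots,n\}\times\ff_p\times\{0,1\}$ be the set of labels. Define the projections
\[
\pi_1,\pi_2:\rr^{E(G_{\alpha\beta})}\to\rr^L
\]
by adding the coordinates of all edges with a given first label, respectively second label.

For $\alpha\in\ff_p$ and a word $u$, set
\[
\ell^\alpha_i(u)=\Big(i,\ \sum_{l<i}c^\alpha_lu_l,\ u_i\Big)\in L .
\]
The \emph{weight vector} $w_\alpha(u)\in\zz^L$ is the indicator vector of $\{\ell^\alpha_1(u),\dots,\ell^\alpha_n(u)\}$. For a multiset $U$ of words, let $w_\alpha(U)=\sum_{u\in U}w_\alpha(u)$. The path of $u$ in $G_{\alpha\beta}$ is sent to $w_\alpha(u)$ by $\pi_1$. If $\beta\in\ff_p$, it is sent to $w_\beta(u)$ by $\pi_2$.

We now glue the lifted path polytopes along these projections.

\begin{definition}\label{def:PCQ}
Let $P(C,Q)$ be the set of tuples $(y^{\alpha\beta})_{\alpha\in\ff_p,\,\beta\in\ff_p\cup J}$ with $y^{\alpha\beta}\in\overline P(G_{\alpha\beta})$ and
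\begin{align*}
\pi_1(y^{\alpha\beta})&=\pi_1(y^{\alpha\alpha})&&\text{for }\alpha\in\ff_p,\ \beta\in\ff_p\cup J,\\
\pi_2(y^{\alpha\beta})&=\pi_1(y^{\beta\beta})&&\text{for }\alpha,\beta\in\ff_p.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:size}
Let $\nu=\max(m,n)$. Then $P(C,Q)$ is a cube section of size at most $120\,Q^8\nu^9$, and it can be written down in time polynomial in $Q$ and $\nu$.
\end{lemma}

\begin{proof}
All coefficients and right-hand sides of the defining equations lie in $\{-1,0,1\}$. Each of the $p(p+m)$ graphs contributes at most $2np^2$ variables, at most $np^2$ flow equations, and at most $2|L|=4np\le2np^2$ equations in Definition~\ref{def:PCQ}. The size is therefore at most $5np^3(p+m)$. Now use $p\le2Q^2\nu^2$ and $p+m\le3Q^2\nu^2$. The prime $p$ can be found by trial division.
\end{proof}

A multiset of words is not usually determined by its weight vector. The following notion captures the obstruction.

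\begin{definition}
For $\alpha\in\ff_p$, the \emph{$\alpha$-target} of a label $(i,\sigma,\varepsilon)$ is $\sigma+\varepsilon c^\alpha_i$. A vector $W\in\zz^L$ has an \emph{$\alpha$-collision at step $i$} if its support contains two distinct labels with first entry $i$ and the same $\alpha$-target.
\end{definition}

The $\alpha$-target of $\ell^\alpha_i(u)$ is $\sum_{l\le i}c^\alpha_lu_l$. For $i<n$, this is the middle entry of $\ell^\alpha_{i+1}(u)$. When there are no collisions, each target is reached by a unique label, so we can peel off one layer at a time. This is our analogue of the use of unique labels in \cite[Sections 4 and 5]{MSB}.

\begin{lemma}\label{lem:peel}
Let $U$ and $U'$ be multisets of words with $w_\alpha(U)=w_\alpha(U')=W$, and let $1\le k\le n$. If $W$ has no $\alpha$-collision at any step $i<k$, then $U$ and $U'$ have the same multiset of prefixes of length $k$.
\end{lemma}

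\begin{proof}
Let $u$ belong to $U$ or to $U'$. All labels $\ell^\alpha_i(u)$ lie in the support of $W$. For $i<k$, the label $\ell^\alpha_i(u)$ is the unique label in this support which has first entry $i$ and whose $\alpha$-target is the middle entry of $\ell^\alpha_{i+1}(u)$. Hence $W$ and $\ell^\alpha_k(u)$ determine $\ell^\alpha_{k-1}(u),\dots,\ell^\alpha_1(u)$ in turn, and so they determine $u_1,\dots,u_k$. The multiset of labels $\ell^\alpha_k(u)$ is recorded by $W$, so it is the same for $U$ and for $U'$.
\end{proof}

Next, we show that collisions cannot occur for every $\alpha$.

\begin{lemma}\label{lem:nocollision}
Let $W_\alpha\in\zz^L$ for $\alpha\in\ff_p$. Suppose that for all $\alpha,\beta\in\ff_p$ there is a multiset $U_{\alpha\beta}$ of at most $Q$ words with
\[
w_\alpha(U_{\alpha\beta})=W_\alpha\qquad\text{and}\qquad w_\beta(U_{\alpha\beta})=W_\beta .
\]
Then for some $\alpha$, the vector $W_\alpha$ has no $\alpha$-collision at any step.
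\end{lemma}

\begin{proof}
Suppose not, and for each $\beta\in\ff_p$ let $k(\beta)$ be the first step at which $W_\beta$ has a $\beta$-collision. Choose $\alpha$ so that $k=k(\alpha)$ is as large as possible. By Lemma~\ref{lem:peel}, the multiset $V$ of length $k$ prefixes of $U_{\alpha\beta}$ does not depend on $\beta$.

Take any $\beta\in\ff_p$, and put $i=k(\beta)\le k$. Since $W_\beta=w_\beta(U_{\alpha\beta})$, there are $u,u'\in U_{\alpha\beta}$ such that $\ell^\beta_i(u)$ and $\ell^\beta_i(u')$ are distinct and have the same $\beta$-target. Because the labels are distinct, $u$ and $u'$ differ somewhere in their first $i$ positions. Because the targets agree, $\beta$ is a root of the nonzero polynomial
\[
\sum_{l=1}^i(u_l-u'_l)X^{l-1}\in\ff_p[X].
\]
This polynomial is determined by $i$ and two members of $V$. There are at most $nQ^2$ such polynomials, and each has fewer than $n$ roots. Hence $p\le Q^2n^2$, contrary to the choice of $p$.
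\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prop:lift}
If $C$ has an exact cover, then $P(C,Q)$ contains a lattice point. If $C$ has no exact cover, then $qP(C,Q)$ contains no lattice point for any integer $q$ with $1\le q\le Q$.
\end{proposition}

\begin{proof}
An exact cover $u$ gives a path in every $G_{\alpha\beta}$. The indicator vectors of these paths satisfy the equations of Definition~\ref{def:PCQ}, whose two sides are both $w_\alpha(u)$ or both $w_\beta(u)$.

Now let $(y^{\alpha\beta})$ be a lattice point of $qP(C,Q)$ with $1\le q\le Q$, and set $W_\alpha=\pi_1(y^{\alpha\alpha})$. By Lemma~\ref{lem:paths}, each $y^{\alpha\beta}$ is a sum of $q$ paths. Let $U_{\alpha\beta}$ be the multiset of their words. Definition~\ref{def:PCQ} says that $w_\alpha(U_{\alpha\beta})=W_\alpha$ for all $\beta\in\ff_p\cup J$, and that $w_\beta(U_{\alpha\beta})=W_\beta$ for $\beta\in\ff_p$.

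By Lemma~\ref{lem:nocollision}, we may fix $\alpha$ so that $W_\alpha$ has no $\alpha$-collision. Lemma~\ref{lem:peel} with $k=n$ then gives $U_{\alpha\beta}=U_{\alpha\alpha}$ for every $\beta\in J$. The words of $U_{\alpha\beta}$ satisfy equation $\beta$ of $Cu=\mathbf 1$, so every word of $U_{\alpha\alpha}$ is an exact cover.
\end{proof}

\section{Lattice simplices with prescribed box points}

Throughout this section, $P=\{y\in[0,1]^N:Ay=b\}$ is a cube section of size $s$, and $Q\ge1$ is an integer. We will construct a lattice simplex whose box points of degree $q\le Q$ correspond to the lattice points of $qP$. The box points will be indexed by a single integer $t$, and the lattice point will appear as the sequence of digits of $t$.

\subsection{The construction}

Let $x=(x_0,\dots,x_N)$. Let $\mcg$ be the list of $2s$ linear forms consisting of
\[
x_j\quad\text{and}\quad x_0-x_j\qquad(1\le j\le N),
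\]
together with the two forms $\pm\big(\sum_{j}A_{kj}x_j-b_kx_0\big)$ for each row $k$ of $A$. These forms have coefficients in $\{-1,0,1\}$, and their sum is $Nx_0$. A nonzero vector $x\in\zz^{N+1}$ satisfies $g(x)\ge0$ for all $g\in\mcg$ if and only if $x_0\ge1$ and $(x_1,\dots,x_N)\in x_0P$. We call such a vector \emph{feasible}.

Let $B$ be the power of $2$ with
\[
128\,Q^2s\le B<256\,Q^2s,
\]
and set
\[
M=4Q,\qquad S=6MN+2Ms+M^2N+3,\qquad r=B^{N+1}.
\]
Since $N\le s$, we have $S\le51\,Q^2s\le B/2$.

\begin{definition}\label{def:forms}
Let $f_0,\dots,f_d$ be the following list of linear forms in $x$:
\begin{enumerate}
\item[(a)] $M$ copies of $3x_0+x_j$ and $M$ copies of $3x_0-x_j$, for each $1\le j\le N$;
\item[(b)] $M$ copies of $x_0+Mg(x)$, for each $g\in\mcg$;
\item[(c)] one further copy of $3x_0-x_1$;
\item[(d)] $B-S$ copies of $x_0$.
\end{enumerate}
We order the list so that $f_0=x_0$ and $f_j=3x_0+x_j$ for $1\le j\le N$. We put
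\[
a_i=f_i(1,B,\dots,B^N).
\]
\end{definition}

The number of forms of types (a)--(c) is positive and at most $S$, so $B/2\le d<B$. The value of $S$ was chosen so that
\begin{equation}\label{eq:sum}
\sum_{i=0}^df_i(x)=Bx_0-x_1 .
\end{equation}
In particular, $\sum_ia_i=0$. The coefficient of $x_0$ in each form is odd, so every $a_i$ is odd. Finally, the absolute values of the coefficients of any $f_i$ add up to at most $1+M(N+1)\le9Qs$. Thus
\begin{equation}\label{eq:norm}
|f_i(z)|\le9Qs\,\max_j|z_j|\qquad\text{for all }z\in\rr^{N+1}.
\end{equation}

\begin{definition}\label{def:simplex}
For $\lambda=(\lambda_0,\dots,\lambda_d)\in\rr^{d+1}$, put $z_0=\lambda_0$ and $z_j=\lambda_j-3\lambda_0$ for $1\le j\le N$. Write $z=(z_0,\dots,z_N)$ and set $z_{N+1}=0$. Define a linear map $\varphi:\rr^{d+1}\to\rr^d$ by
\[
\varphi_i(\lambda)=\begin{cases}Bz_i-z_{i+1}&\text{if }1\le i\le N,\\ \lambda_i-f_i(z)&\text{if }N<i\le d.\end{cases}
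\]
Let $v_0,\dots,v_d\in\zz^d$ be the images of the standard basis vectors under $\varphi$, and let $\Delta(P,Q)$ be their convex hull.
\end{definition}

\begin{lemma}\label{lem:simplex}
The polytope $\Delta(P,Q)$ is a $d$-simplex contained in $[-6d,6d]^d$. Its box points are the $r$ distinct vectors
\[
\lambda(t)=\left(\left\{\frac{ta_0}{r}\right\},\dots,\left\{\frac{ta_d}{r}\right\}\right),\qquad t=0,1,\dots,r-1,
\]
and all of its facets are unimodular.
\end{lemma}

\begin{proof}
We have $\lambda_i=f_i(z)$ for $0\le i\le N$, so \eqref{eq:sum} gives
\begin{equation}\label{eq:degree}
\sum_{i=0}^d\lambda_i=(Bz_0-z_1)+\sum_{i>N}\varphi_i(\lambda).
\end{equation}
Suppose that $\varphi(\lambda)=0$ and $\sum_i\lambda_i=0$. Then $Bz_j=z_{j+1}$ for $0\le j\le N$. Since $z_{N+1}=0$, we get $z=0$ and hence $\lambda=0$. So the $v_i$ are affinely independent.

If $\lambda$ is a standard basis vector, then $|z_j|\le3$ for all $j$, and $|Bz_i-z_{i+1}|\le3B$ for $1\le i\le N$. By \eqref{eq:norm}, the remaining coordinates of $\varphi(\lambda)$ have absolute value at most $1+27Qs\le B$. As $3B\le6d$, the simplex lies in $[-6d,6d]^d$.

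By \eqref{eq:degree}, a vector $\lambda\in[0,1)^{d+1}$ is a box point if and only if
\begin{equation}\label{eq:boxcond}
Bz_j\equiv z_{j+1}\quad(0\le j\le N)\qquad\text{and}\qquad\lambda_i\equiv f_i(z)\quad(0\le i\le d).
\end{equation}
The first group of congruences says that $rz_0\in\zz$ and $z_j\equiv B^jz_0$ for $1\le j\le N$. Writing $z_0=t/r$, the second group then says that $\lambda=\lambda(t)$. Conversely, $a_0=1$ and $a_j=3+B^j$ for $1\le j\le N$. So for $\lambda=\lambda(t)$ we have $z_0=t/r$ and $z_j\equiv B^jz_0$, and \eqref{eq:boxcond} holds.

Each $a_i$ is odd and $r$ is a power of 2. Hence no coordinate of $\lambda(t)$ vanishes when $0<t<r$, and all facets are unimodular.
\end{proof}

\subsection{Box points of small degree}

For $x\in\zz^{N+1}$, let
\[
t(x)=\sum_{j=0}^Nx_jB^{N-j}.
\]
The next two proofs both use real numbers $z_0,\dots,z_N$ and $z_{N+1}=0$ which satisfy
\begin{equation}\label{eq:digits}
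Bz_j=x_j+z_{j+1}\qquad(0\le j\le N).
\end{equation}
We record three consequences of \eqref{eq:digits}. First, $z_0=t(x)/r$, by telescoping. Second, $z_j\equiv B^jz_0$, so $f_i(z)\equiv t(x)a_i/r$ for all $i$. Third, if $z'=(z_1,\dots,z_{N+1})$, then each $g\in\mcg$ satisfies
\begin{equation}\label{eq:typeb}
B\big(z_0+Mg(z)\big)=Bz_0+Mg(x)+Mg(z').
\end{equation}

\begin{lemma}\label{lem:forward}
If $x$ is feasible and $x_0\le2Q$, then $0<t(x)<r$ and $\lambda(t(x))$ has degree $x_0$.
\end{lemma}

\begin{proof}
Write $q=x_0$. Since $0\le x_j\le q<B$, the $x_j$ are the base $B$ digits of $t(x)$, and so $0<t(x)<r$. The numbers $z_j=\sum_{l=j}^Nx_lB^{j-l-1}$ satisfy \eqref{eq:digits}. They also satisfy
\[
z_0\ge\frac qB\qquad\text{and}\qquad0\le z_j\le\frac q{B-1}\le\frac{2q}B .
\]

We claim that $0<f_i(z)<1$ for every $i$. By \eqref{eq:norm}, we have $|f_i(z)|\le36\,Q^2s/B<1$. The forms of types (a), (c) and (d) are positive at $z$ by the displayed bounds. For a form of type (b), we have $g(x)\ge0$, so \eqref{eq:typeb} gives
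\[
B\big(z_0+Mg(z)\big)\ge q-MN\cdot\frac{2q}B=q\Big(1-\frac{8QN}B\Big)>0 .
\]
This proves the claim. The coordinates of $\lambda(t(x))$ are therefore the numbers $f_i(z)$, and by \eqref{eq:sum} their sum is $Bz_0-z_1=q$.
\end{proof}

For the converse, the point is that a slightly negative number has fractional part close to 1. A violated inequality therefore makes the degree large.

\begin{lemma}\label{lem:backward}
Let $0<t<r$, and suppose that $\lambda(t)$ has degree at most $Q$. Then $t=t(x)$ for a feasible $x$ with $x_0\le2Q$.
\end{lemma}

\begin{proof}
Put $z_0=t/r$. The forms of type (d) give at least $B/2$ coordinates of $\lambda(t)$ equal to $z_0$. Hence
\[
0<z_0\le2Q/B .
\]

Fix $1\le j\le N$, and let $\lambda^\pm=\{3z_0\pm B^jz_0\}$. The forms of type (a) contribute $M(\lambda^++\lambda^-)$ to the degree for this $j$, so $\lambda^++\lambda^-\le1/4$. This sum is congruent to $6z_0$, and $0<6z_0<1$. So $\lambda^++\lambda^-=6z_0$. Setting $z_j=\lambda^+-3z_0$, we obtain
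\[
z_j\equiv B^jz_0\qquad\text{and}\qquad|z_j|\le3z_0\le6Q/B .
\]
Let $z_{N+1}=0$, and define $x$ by \eqref{eq:digits}. Then $x\in\zz^{N+1}$ and $t(x)=t$. In particular, $x\ne0$.

By \eqref{eq:norm}, we have $|f_i(z)|\le54\,Q^2s/B<1/2$ for all $i$. If a form of type (b) were negative at $z$, its fractional part would exceed $1/2$, and its $M$ copies would contribute more than $2Q$ to the degree. So these forms are nonnegative at $z$. For each $g\in\mcg$, equation \eqref{eq:typeb} now gives
\[
0\le2Q+Mg(x)+MN\cdot\frac{6Q}B<2Q+1+4Q\,g(x).
\]
Thus $g(x)>-1$. Since $g(x)$ is an integer, it is nonnegative, and $x$ is feasible. Finally, $x_0=Bz_0-z_1<2Q+1$.
\end{proof}

Together, these lemmas determine the first $Q$ numbers $h^*_q$.

\begin{theorem}\label{thm:realize}
Let $P\subset\rr^N$ be a cube section of size $s$, and let $Q\ge1$. In time polynomial in $s$ and $Q$, one can construct a lattice $d$-simplex $\Delta=\Delta(P,Q)\subset[-6d,6d]^d$ with unimodular facets such that $d+1<256\,Q^2s$ and
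\[
h^*_q(\Delta)=|qP\cap\zz^N|\qquad\text{for }1\le q\le Q .
\]
\end{theorem}

\begin{proof}
The construction takes polynomial time, and $d+1\le B$. By Lemma~\ref{lem:simplex}, only the formula for $h^*_q$ remains to be proved.

Lattice points of $qP$ correspond to feasible vectors $x$ with $x_0=q$. By Lemma~\ref{lem:forward}, the map $x\mapsto\lambda(t(x))$ sends these to box points of degree $q$. It is injective because $x$ is the sequence of digits of $t(x)$. Conversely, by Lemma~\ref{lem:backward}, a box point of degree $q$ equals $\lambda(t(x))$ for a feasible $x$ with $x_0\le2Q$. Lemma~\ref{lem:forward} then shows that $x_0=q$.
\end{proof}

\begin{example}
Let $P=[0,1]$ and $Q=1$. Then $N=s=1$, $B=128$, $S=51$ and $r=2^{14}$. The weights $a_i$ are
\[
131,\quad-125,\quad513,\quad-507,\quad1,
\]
with multiplicities $4$, $5$, $4$, $4$ and $77$. The simplex $\Delta(P,1)$ has dimension 93. Its box points of degree 1 are $\lambda(128)$ and $\lambda(129)$, corresponding to the endpoints $0$ and $1$ of $P$.
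\end{example}

\section{Hardness of emptiness and terminality}

We now apply the construction of Section 4 to the polytopes of Section 3.

\subsection{Lattice simplices}

\begin{proposition}\label{prop:reduction}
Given $C\in\{0,1\}^{m\times n}$, one can construct in polynomial time a lattice $d$-simplex $\Delta_C\subset[-6d,6d]^d$ with unimodular facets, together with its integers $r,a_0,\dots,a_d$ from Lemma~\ref{lem:simplex}, such that:
\begin{itemize}
\item if $C$ has an exact cover, then $h^*_1(\Delta_C)>0$;
\item otherwise, $h^*_q(\Delta_C)=0$ for $1\le q\le(d+1)^{1/11}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\nu=\max(m,n)$ and $Q=2^{15}\nu^9$, and set $\Delta_C=\Delta(P(C,Q),Q)$. By Lemma~\ref{lem:size} and Theorem~\ref{thm:realize}, this takes polynomial time, and
\[
d+1<256\,Q^2\cdot120\,Q^8\nu^9<Q^{11}.
\]
The integers $r$ and $a_i$ have $O(N\log B)$ bits, which is polynomial in $\nu$. The two assertions follow from Proposition~\ref{prop:lift} and Theorem~\ref{thm:realize}.
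\end{proof}

\begin{theorem}\label{thm:gap}
Among lattice $d$-simplices $\Delta\subset[-6d,6d]^d$ with unimodular facets, it is NP-hard to distinguish between the following two cases:
\begin{enumerate}
\item $\Delta$ has an interior lattice point;
\item for each positive integer $q\le d^{1/11}$, every lattice point of $q\Delta$ is a sum of $q$ vertices of $\Delta$.
\end{enumerate}
In the second case, $\Delta$ is empty and all of these dilates are hollow.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:box} to the simplex $\Delta_C$ of Proposition~\ref{prop:reduction}.
\end{proof}

This gives our answer to Problem~\ref{prob:sebo}.

\begin{theorem}\label{thm:empty}
Deciding whether a lattice simplex is empty is coNP-complete, and so is deciding whether it is hollow. Both statements remain true for $d$-simplices in $[-6d,6d]^d$ with unimodular facets. In particular, emptiness of lattice simplices has a good characterization if and only if $\mathrm{NP}=\mathrm{coNP}$.
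\end{theorem}

\begin{proof}
A lattice point of a simplex has coordinates bounded by those of the vertices. Its barycentric coordinates can be computed in polynomial time, and they show whether it is a vertex and whether it is interior. So both problems are in coNP. They are coNP-hard by Theorems~\ref{thm:karp} and~\ref{thm:gap}. A coNP-complete problem lies in NP if and only if $\mathrm{NP}=\mathrm{coNP}$.
\end{proof}

\begin{remark}
The bound on the coordinates shows that Theorem~\ref{thm:empty} also holds for input written in unary. Moreover, a simplex is empty exactly when the Laurent polynomial $\sum_i\mathbf x^{v_i}$ has a saturated Newton polytope. So saturation is coNP-hard to decide even for Laurent polynomials with $d+1$ terms in $d$ variables.
\end{remark}

\begin{remark}
If the gap in Theorem~\ref{thm:gap} is not needed, a much smaller simplex suffices. Apply Theorem~\ref{thm:realize} with $Q=1$ to the polytope of Example~\ref{ex:naive}. The result has dimension less than $256(m+n)$, and its non-vertex lattice points are in bijection with the exact covers of $C$.
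\end{remark}

Simplices determined by a single vector, as in \cite{HZ}, are already hard.

\begin{cor}\label{cor:onevector}
Given $v\in\zz^d$ whose coordinates add up to more than $1$, it is coNP-complete to decide whether $\conv(v,e_1,\dots,e_d)$ is empty.
\end{cor}

\begin{proof}
Membership in coNP follows from Theorem~\ref{thm:empty}. Take $r,a_0,\dots,a_d$ from Proposition~\ref{prop:reduction}, and let $v=(r-a_1,-a_2,\dots,-a_d)$. Since $a_0=1$ and $\sum_ia_i=0$, the coordinates of $v$ add up to $r+1$. A vector $\lambda\in[0,1)^{d+1}$ is a box point of $\conv(v,e_1,\dots,e_d)$ if and only if
\[
\lambda_0v+(\lambda_1,\dots,\lambda_d)\in\zz^d\qquad\text{and}\qquad\sum_i\lambda_i\in\zz .
\]
Given the first condition, the second says that $r\lambda_0\in\zz$. Writing $\lambda_0=t/r$, the first then says that $\lambda=\lambda(t)$. So this simplex has the same box points as $\Delta_C$, and it is empty exactly when $C$ has no exact cover.
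\end{proof}

\subsection{Cyclic quotient singularities}

The box points of $\Delta_C$ form a cyclic group, so the same reduction applies to the Reid--Tai criterion.

\begin{theorem}\label{thm:sing}
Consider isolated cyclic quotient singularities, of arbitrary dimension $n$.
\begin{enumerate}
\item Deciding whether such a singularity is terminal is coNP-complete, even if it is Gorenstein.
\item Deciding whether such a singularity is canonical is coNP-complete.
\item For Gorenstein singularities of this kind, it is NP-hard to distinguish minimal log discrepancy $1$ from minimal log discrepancy greater than $n^{1/11}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:RT}, a single integer $t$ certifies that a singularity is not terminal, or not canonical. So both decision problems are in coNP.

Take $r,a_0,\dots,a_d$ from Proposition~\ref{prop:reduction}. The weights are odd and add up to zero, and $r$ is a power of 2. Hence $\frac1r(a_0,\dots,a_d)$ is isolated and Gorenstein, of dimension $d+1$. Its value $\age(t)$ is the degree of $\lambda(t)$, which is a positive integer for $0<t<r$. By Proposition~\ref{prop:reduction}, the least age is $1$ if $C$ has an exact cover, and exceeds $(d+1)^{1/11}$ otherwise. This proves (1) and (3).

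For (2), delete the weight $a_0=1$. This lowers $\age(t)$ by $t/r$, which lies strictly between $0$ and $1$. The new age is less than $1$ exactly when the old age equals $1$. Therefore $\frac1r(a_1,\dots,a_d)$ is canonical if and only if $C$ has no exact cover.
\end{proof}

\section{Emptiness for other families of polytopes}

Polytopes with vertices in $\{0,1\}^d$ are always empty, while our hard instances have coordinates of order $d$. We end by looking at the range in between.

\subsection{Small coordinates}

Hardness persists when the coordinates are bounded by any fixed power of the dimension.

\begin{proposition}
For each fixed $\epsilon>0$, it is coNP-complete to decide emptiness of lattice $D$-simplices contained in $[0,D^\epsilon]^D$.
\end{proposition}

\begin{proof}
Translate $\Delta_C$ into $[0,12d]^d$. For a lattice simplex $\Delta\subset\rr^d$, the pyramid $\conv(\Delta\times\{0\},e_{d+1})$ has all its lattice points at height $0$ or $1$, so it is empty exactly when $\Delta$ is. Take pyramids repeatedly until the dimension is $D=(12d)^{\lceil1/\epsilon\rceil}$.
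\end{proof}

On the other hand, a standard sampling argument (see \cite{Althofer}) gives an algorithm when the coordinates are much smaller.

\begin{proposition}\label{prop:small}
Let $k\ge1$, let $V\subset\{0,1,\dots,k\}^d$, and put $T=\lfloor2k^2\ln(2d)\rfloor+1$. Then $\conv(V)$ has at most $|V|^T$ lattice points. They can be listed in time $|V|^T$ times a polynomial in $|V|$, $d$ and $k$.
\end{proposition}

\begin{proof}
Write a lattice point $y$ of $\conv(V)$ as the mean of a probability distribution on $V$, and let $\bar y$ be the average of $T$ independent samples. Hoeffding's inequality \cite{Hoeffding} bounds the probability that $|\bar y_i-y_i|\ge1/2$ by $2\exp(-T/(2k^2))$, which is less than $1/d$. So for some choice of samples, $y$ is obtained by rounding each coordinate of $\bar y$ to the nearest integer. It remains to round all $|V|^T$ averages, and to test each result for membership in $\conv(V)$ by linear programming.
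\end{proof}

Thus emptiness can be decided in quasi-polynomial time when the coordinates are bounded by a fixed power of $\log d$. In this range the problem is not coNP-hard, unless every problem in NP has a quasi-polynomial algorithm.

\subsection{Questions}

Proposition~\ref{prop:small} does not settle the first case beyond $0/1$ coordinates.

\begin{question}
Can emptiness be decided in polynomial time for simplices with vertices in $\{0,1,2\}^d$?
\end{question}

We have not tried to optimize the exponent $1/11$. It cannot be raised to $1$ in Theorem~\ref{thm:sing}, because $\age(t)+\age(r-t)=n$ and so the minimal log discrepancy is at most $n/2$.

\begin{question}
Do Theorems~\ref{thm:gap} and~\ref{thm:sing} hold with $1/11$ replaced by any constant less than $1$?
\end{question}

\end{document}
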